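\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\numberwithin{equation}{subsection}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\mls}{\mathscr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
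\DeclareMathOperator{\End}{End}

\begin{document}

\title[Nonabelian collisions of stacky points]{Nonabelian collisions of stacky points and the affine Grassmannian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When the stacky points of a twisted curve collide, the limit is a singular orbicurve. If the monodromies of the points commute, there is only one limit, and it is a generalized log twisted curve in the sense of Olsson and Webb. We treat arbitrary finite monodromy groups over the complex numbers. The limits then form a subvariety of the affine Grassmannian of an explicit reductive group, and we prove that they exhaust this Grassmannian as the number of colliding points in each conjugacy class grows. This gives a numerical smoothability criterion for nonabelian orbicurves, and shows that no discrete data can describe their collisions. It also shows that if $O$ is any reduced curve singularity and $z$ is a parameter, then $\C[[z]]+z^aO$ is smoothable for all large $a$.
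\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
Let $G$ be a finite group, and consider a one-parameter family of maps to $BG$ from twisted curves in the sense of \cite{AV}. Suppose that $n$ stacky points, with monodromies $\bg=(g_1,\dots,g_n)$, run together at a smooth point of the coarse curve, as they may in Hassett's spaces \cite{Hassett}. What stacky curve appears in the limit?

For abelian $G$ the answer is given by the generalized log twisted curves of Olsson and Webb \cite{OW1}. The limit depends only on $\bg$ and is encoded by a monoid, and \cite[\S7]{OW1} determines which abelian orbicurves occur. The sequel \cite{OW2} opens with the extension problem for general $G$ and presents it as the basic difficulty of the subject. There the difficulty is avoided by keeping points with noncommuting monodromies apart on a rational tail.

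In this article we describe the limits for arbitrary $G$, over $\C$, when many points collide. There are three conclusions.
\begin{itemize}
\item The limits are points of the affine Grassmannian of a reductive group $H\supset G$, and every point of this Grassmannian is a limit once there are enough colliding points. The group $H$ is a torus exactly when $G$ is abelian.
\item For a class of groups that includes the symmetric and the simple groups, a linear condition on ages decides whether a deep and nearly balanced orbicurve singularity is a limit of twisted curves.
\item Every deep and nearly balanced reduced curve singularity, with no group action, is smoothable.
\end{itemize}

\subsection{The space of limits}
Near a smooth point of its coarse space, a tame orbicurve has the form $[\Spec R/G]$, where $\Spec R$ is a possibly singular $G$-cover of a disc with coordinate $z$. We say that $R$ has a \emph{smoothing of type $\bg$} if it deforms to a smooth $G$-cover with branch monodromies $\bg$. The quotient stacks then form a family of twisted curves degenerating to $[\Spec R/G]$.

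Put $A=\C[G]$. As explained in \ref{SS:germs}, a cover with monodromy $x\in G$ around the origin is described by an invertible $A$-valued Puiseux series $\Psi$ with $\Psi(e^{2\pi i}z)=x\Psi(z)$. Its ring is the $\C[[z]]$-module $R_\Psi$ spanned by the coefficients of $\Psi$. The \emph{spread} $|\Psi|$ is the order of the pole of $\Ad(\Psi)$ on $A$. Equivalently, it is the largest difference between the exponents of two elementary divisors of $\Psi$ on one irreducible representation. It depends only on the cover.

Fix a subset $c\subset G\setminus\{1\}$ that generates $G$ and is stable under conjugation. For $g\in G$ let $\theta_g\in A$ be the polynomial in $g$ with eigenvalues in $[0,1)$ such that $\exp(2\pi i\theta_g)=g$. Let $H\subset A^\times$ be the connected group whose Lie algebra is generated by the $\theta_g$ with $g\in c$. It is reductive and contains $G$. A tuple $\bg\in c^n$ with product $x$ singles out a connected component $\Gr_\bg$ of the space of $H$-valued series $\Psi$ as above, taken modulo $H[[z]]$ (see \ref{D:Gr}). This component is isomorphic to the neutral component of the affine Grassmannian of $H$. Set
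\[
\Lim(\bg)=\{\Psi\in\Gr_\bg : R_\Psi\text{ is a ring and has a smoothing of type }\bg\}.
\]
Let $N(\bg)$ be the minimum, over the conjugacy classes in $c$, of the number of entries of $\bg$ in that class. Our main result is the following.

\begin{thm}\label{T:main}
There is a constant $K$, depending only on $G$, such that the following hold for every tuple $\bg\in c^n$ that generates $G$.
\begin{enumerate}
\item[(i)] Every cover with a smoothing of type $\bg$ is $R_\Psi$ for some $\Psi\in\Lim(\bg)$. The set $\Lim(\bg)$ is closed in $\Gr_\bg$ and projective, and its points have spread at most $n$.
\item[(ii)] The space $\Gr_\bg$ has a point of spread at most $K$, and every $\Psi\in\Gr_\bg$ with
\[
K(1+|\Psi|)\le N(\bg)
\]
lies in $\Lim(\bg)$.
\end{enumerate}
\end{thm}

Thus $\Lim(\bg)$ lies between two balls in an affine Grassmannian. Both radii grow linearly with $n$ when the classes in $c$ occur with comparable frequency. The theorem applies to each braid orbit of tuples separately.

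If $G$ is abelian then $\Gr_\bg$ is a single point, and we recover the curve of Olsson and Webb (see \ref{E:abelian}). Their stack has countable fibers over the stack of marked coarse curves. The next result, made precise in \ref{P:nogo}, says that no stack with this property can contain the limits for even one nonabelian group.

\begin{cor}\label{C:nogo}
If $G$ is not abelian, there is an $\epsilon>0$ such that $\dim\Lim(\bg)\ge\epsilon N(\bg)$ for every generating tuple with $N(\bg)$ large. For such a tuple, uncountably many orbicurves over the same marked coarse curve are needed to extend all collisions of type $\bg$.
\end{cor}

\subsection{A criterion for smoothability}
Let $\age_g(V)$ be the trace of $\theta_g$ on a representation $V$, and for $R=R_\Psi$ put
\[
d_R(V)=\ord_z\det(\Psi|_V)\in\Q.
\]
Write $\age_j$ for the age function of the $j$th nontrivial conjugacy class. For abelian $G$, a cover is smoothable exactly when $d_R$ is a sum of age functions. We extend this test to groups with the following property:
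\begin{equation}\tag{$*$}
\parbox{0.8\linewidth}{For every irreducible representation $V$ of dimension greater than one there is a $g\in G$ with $0\neq V^g\neq V$.}
\end{equation}
It holds for abelian groups and for all groups generated by involutions.

The element $\zeta=\sum_{g\ne1}\ord(g)\theta_g$ is central in $A$. For $a$ divisible by $|G|$ let $R(a)=R_{z^{a\zeta}\Psi}$. This module is obtained from $R$ by multiplying each isotypic summand by a power of $z$.

\begin{thm}\label{T:numerical}
Assume $(*)$. There is a constant $K'$, depending only on $G$, such that the following hold for every $G$-cover $R=R_\Psi$ of the disc.
\begin{enumerate}
\item[(i)] If $R$ is smoothable as a $G$-cover, then $d_R=\sum_j n_j\age_j$ with integers $n_j\ge0$.
\item[(ii)] If $d_R=\sum_j n_j\age_j$ with integers $n_j\ge K'(1+|\Psi|)$, then $R$ is smoothable as a $G$-cover.
\item[(iii)] The module $R(a)$ is a smoothable $G$-cover for all large $a$ divisible by $|G|$ if and only if $d_R$ is an integral linear combination of the $\age_j$.
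\end{enumerate}
\end{thm}

\subsection{Curve singularities}
Reduced curve singularities need not be smoothable \cite{Mumford,Pinkham,Greuel}; see \cite{Stevens} for a recent account. Theorem \ref{T:main} for symmetric groups gives a sufficient condition in every multiplicity. Let $O$ be a reduced $\C[[z]]$-algebra that is free of rank $d\ge2$, with normalization $\widetilde O$, and write
\[
\widetilde O/O\simeq\bigoplus_{i=1}^{d-1}\C[[z]]/(z^{a_i}),\qquad a_1\le\dots\le a_{d-1}.
\]

\begin{thm}\label{T:curves}
There is a constant $K_d$ such that $O$ is smoothable whenever $a_1\ge K_d(1+a_{d-1}-a_1)$. In particular, for every $O$ the subring $\C[[z]]+z^aO$ is smoothable for all large $a$.
\end{thm}

We have not tried to optimize the constants. We do not determine which points of $\Gr_\bg$ between the two balls in \ref{T:main} are limits, and we do not treat positive characteristic.

\subsection{A word on the proof and on earlier work}
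Deopurkar \cite{Deopurkar} constructed proper moduli spaces of covers with colliding branch points, and observed that their branch morphisms need not be finite. Their fibers parametrize all singular covers with a given branch divisor, whether smoothable or not. Tonini \cite{Tonini} described $G$-covers by monoidal functors and proved that their stack is reducible for nonabelian $G$. The result closest to ours is the theorem of Deopurkar and Patel \cite{DP} that every vector bundle on a curve is, after a twist, the Tschirnhausen bundle of a smooth cover. That theorem prescribes the bundle underlying a smooth cover, whereas we prescribe the singularity of a limit. When $c$ is the set of transpositions in a symmetric group, the Lie algebra of $H$ agrees up to its center with Marin's Lie algebra of transpositions \cite{Marin}.

Our proof builds nonabelian collisions out of abelian ones. If $g$ has order $r$, then $r$ points with monodromy $g$ collide to give the point $z^{r\theta_g}$ of the affine Grassmannian. We place this singularity inside a large smooth cover, move the branch points of that cover, and shrink everything to the origin. Up to a central factor, the resulting limits fill the whole $H[[z]]$-orbit of $z^{r\theta_g}$. Colliding several such clusters then multiplies the orbits, as in the fusion product of Beilinson and Drinfeld (see \cite{Zhu}).

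To show that moving branch points gives enough freedom we use the method of Grauert and M\"ulich (see \cite{OSS}). Harder--Narasimhan filtrations along isomonodromic deformations were studied in a similar spirit in \cite{BHH,LL}. The manipulation of tuples in \ref{L:blocks} goes back to Conway and Parker (see \cite{FV}).

\subsection{Organization of the paper}
Section \ref{S:covers} describes covers by frames and gives our tools for constructing limits. Section \ref{S:group} introduces $H$ and proves \ref{T:main}(i). Section \ref{S:moving} studies the effect of moving branch points, and Section \ref{S:proof} proves \ref{T:main}(ii). The other results are deduced in Section \ref{S:applications}.

\subsection{Notation and conventions}\label{SS:conventions}
We work over $\C$, and use the analytic topology unless the Zariski topology is named. The group $G$ is nontrivial. For $\xi\in A$ we write $z^\xi=\exp(\xi\log z)$. We let $r_g$ be the order of $g$ and put $\nu_g=r_g\theta_g$; the eigenvalues of $\nu_g$ are integers in $[0,r_g)$. For an algebraic group $H$ we abbreviate $H(\C[[z]])$ and $H(\C((z)))$ to $H[[z]]$ and $H((z))$.

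Let $H$ be connected and reductive. We use the following standard facts about its affine Grassmannian $H((z))/H[[z]]$, taken with its reduced structure \cite{Zhu}. Its components are indexed by $\pi_1(H)$, and each of its points has a convergent representative. The $H[[z]]$-orbits are those of the points $z^\lambda$ with $\lambda$ a dominant cocharacter. The orbit of $z^\lambda$ has dimension $\langle2\rho,\lambda\rangle$. Its closure is projective, and contains $z^{\lambda'}$ for dominant $\lambda'$ exactly when $\lambda-\lambda'$ is a sum of positive coroots.

\section{Covers and their limits}\label{S:covers}

In this section we describe singular covers by matrix-valued functions, so that flat limits can be computed as limits of functions. The main tool is \ref{L:collision}.

\subsection{Frames}\label{SS:frames}
A \emph{$G$-cover} of a complex manifold $T$ is a finite flat map $\pi:Y\to T$, with a right action of $G$ over $T$, which is a $G$-torsor over a dense open set. The $G$-module $\pi_*\mls O_Y$ is then locally isomorphic to $\mls O_T\otimes A$, since its isotypic summands are locally free of the correct ranks. A \emph{family} of covers of a curve $C$ over $B$ is a cover of $B\times C$ that restricts to a cover of each fiber.

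A \emph{frame} over an open set $U\subset T$ is a holomorphic map $\Psi:\pi^{-1}(U)\to A$ with $\Psi(yg)=g^{-1}\Psi(y)$ whose $|G|$ coefficients form a basis of $\pi_*\mls O_Y$. Equivalently, it is a generator of the right $\mls O_U\otimes A$-module of equivariant maps to $A$. Frames exist locally, and any two differ by right multiplication by a holomorphic map $U\to A^\times$. Where $Y$ is a torsor, the frames are the equivariant maps to $A^\times$.

A \emph{sheet} is a local section of $\pi$ on the torsor locus. On a sheet we regard a frame as a function on $T$. Continuation along a loop multiplies it on the left by an element of $G$, which we call the monodromy. Suppose that $Y$ is a smooth cover of a curve, with monodromy $g$ around $z=u$. The equivariant maps to a representation $V$ are the bounded multivalued functions with monodromy $g$, so they have the form $(z-u)^{\theta_g}f(z)$ with $f$ holomorphic. In particular $(z-u)^{\theta_g}$ is a frame near $u$.

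\subsection{Covers of the disc}\label{SS:germs}
Let $F=\C((z^{1/|G|}))$, and let $\sigma$ be the automorphism of $F$ given by continuation once around $0$. For $x\in G$ put
\[
L_x=\{\Psi\in A^\times(F):\sigma\Psi=x\Psi\}.
\]
An element $\Psi\in L_x$ extends by equivariance to a function on the $G$-torsor over $\C((z))$ with monodromy $x$. Let $R_\Psi$ be the $\C[[z]]$-module spanned by the coefficients of this function. It determines, and is determined by, the coset $\Psi A^\times[[z]]$, and this coset has a convergent representative. When $R_\Psi$ is a subring, it therefore defines a cover of a small disc that is a torsor away from $0$. Every germ of a cover arises in this way, and the germ determines the coset up to left multiplication by $G$.

The spread $|\Psi|$ is the least $s\ge0$ such that $z^s\Ad(\Psi)\in\End(A)\otimes F$ has no pole. It vanishes on $A^\times[[z]]$ and on central elements. Moreover
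\[
|\Psi\Phi|\le|\Psi|+|\Phi|,\qquad|\Psi^{-1}|=|\Psi|,
\]
the second because conjugation preserves the trace form.

\subsection{Types}
A \emph{type} is a tuple of nontrivial elements of $G$, taken modulo the braid moves $(g,h)\mapsto(ghg^{-1},g)$ on adjacent entries. Types form a monoid under concatenation. The product of the entries and the group they generate depend only on the type. Branch monodromies assign a type to a smooth cover of a disc with a chosen sheet at a boundary point, and changing the sheet conjugates this type. We say that the cover \emph{has type $\bg$} if some sheet gives $\bg$.

Call a type \emph{invariant} if it has product $1$ and is fixed by conjugation by $G$. Let $\beta_g=(g,\dots,g)$, with $r_g$ entries.

\begin{lem}\label{L:blocks}
Types with product $1$ are central in the monoid of types. Moreover, if $\bg$ generates $G$, then:
\begin{enumerate}
\item[(i)] $\bg\beta_g=\bg\beta_{g'}$ whenever $g$ and $g'$ are conjugate;
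\item[(ii)] if more than $|G|^2$ entries of $\bg$ lie in one conjugacy class, then $\bg=\bg'\beta_g$ with $g$ in that class and $\bg'$ generating $G$.
\end{enumerate}
\end{lem}
\begin{proof}
A string with product $1$ can be moved past an entry $h$ in two ways. Neither changes $h$. One leaves the string unchanged, and the other conjugates it by $h^{\pm1}$. This proves centrality and (i). In (ii) some element $g$ of the class occurs more than $r_g$ times. Move $r_g+1$ copies of it to the right end, conjugating by $g$ the entries that they pass, and split off the last $r_g$. The remaining entries include $g$, so they still generate $G$.
\end{proof}

\begin{defn}
Let $Y$ be a cover of a disc that is a torsor outside a finite set. A \emph{smoothing of type $\bg$} is a family of covers $Y_t$ of a slightly smaller disc, for $t$ near $0\in\C$, such that $Y_0=Y$ and $Y_t$ is smooth of type $\bg$ for $t\ne0$. An element $\Psi\in L_x$ is a \emph{$\bg$-limit} if $R_\Psi$ is a ring and the corresponding cover has a smoothing of type $\bg$.
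\end{defn}

\begin{example}\label{E:abelian}
Suppose the $g_i$ commute, and let $u_1,\dots,u_n$ be distinct. The frames $\prod_i(z-tu_i)^{\theta_{g_i}}$ define a family of covers, so $z^{\sum\theta_{g_i}}$ is a $\bg$-limit. If the $g_i$ generate $G$, the quotient stacks are the generalized log twisted curves \cite[\S3]{OW1} for the submonoid of $\Q^n_{\ge0}$ generated by $\mathbf N^n$ and the vectors $(\age_{g_i}(\chi))_i$, where $\chi$ runs over the characters of $G$. As a special case, $z^{\nu_g}$ is a $\beta_g$-limit.
\end{example}

\subsection{Patching}\label{SS:patching}
A family of torsors over an annulus is constant for small values of the parameter. Hence smoothings over disjoint subdiscs can be glued to the constant family on their complement. We use this as follows. Suppose that $Y$ is a torsor outside two disjoint topological discs, over which it has smoothings of types $\bg$ and $\bg'$, and that one of these types is invariant. Then $Y$ has a smoothing of type $\bg\bg'$. Indeed, the glued smoothing has as its type the product of a conjugate of $\bg$ and a conjugate of $\bg'$, and this is conjugate to $\bg\bg'$.

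\begin{lem}\label{L:closed}
Let $\bg$ be a type.
\begin{enumerate}
\item[(i)] In an algebraic family of points of $L_x/A^\times[[z]]$, the $\bg$-limits form a Zariski closed set.
\item[(ii)] Let $Y_t$ be a family of covers of a disc, with $Y_0$ a torsor away from $0$. If $Y_t$ has a smoothing of type $\bg$ for all small $t\ne0$, then so does $Y_0$.
\end{enumerate}
\end{lem}
\begin{proof}
We need only consider covers $Y$ whose boundary monodromy is conjugate to the product of $\bg$. Such a cover extends uniquely to a cover $\overline Y$ of $\PP^1$ which, outside the disc, is smooth and branched at most at $\infty$. The construction works in families.

The stack $\mls X$ of $G$-covers of $\PP^1$ is algebraic and locally of finite type, since a cover is a vector bundle with $G$-action together with a unit and a multiplication satisfying algebraic conditions. By choosing a basis for the sections of a high twist of this bundle, one sees that a holomorphic family is locally induced by a holomorphic map to a smooth chart of $\mls X$. Let $\mls X_\bg$ be the constructible set of smooth covers whose restriction to $\C$ has type $\bg$.

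We claim that $Y$ has a smoothing of type $\bg$ if and only if $\overline Y$ lies in the closure of $\mls X_\bg$. One direction follows by extending the smoothing to $\PP^1$. For the other, the curve selection lemma gives a family over a disc with central fiber $\overline Y$ and other fibers in $\mls X_\bg$. Since $\overline Y$ is smooth over $\infty$, the nearby fibers have the same ramification as $\overline Y$ in a neighborhood of $\infty$. By the assumption on the boundary monodromy, this ramification occurs at $\infty$ itself. All their finite branch points therefore lie in the disc, and the claim follows.

The claim gives (ii). It also gives (i), because the locus where $R_\Psi$ is a ring is Zariski closed and carries an algebraic family of covers $\overline Y$.
\end{proof}

\begin{lem}\label{L:collision}
Let $Y_t$, for small $t\neq0$, be a family of covers of a disc that is a torsor where $|z|>C|t|$, for a constant $C$. Suppose that it has a global frame which, on some sheet over this region, is a function $\Psi_t(z)$ that extends across $t=0$ as a holomorphic $A^\times$-valued function of $t$ and $z^{1/|G|}$. If every $Y_t$ has a smoothing of type $\bg$, then $\Psi_0$ is a $\bg$-limit.
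\end{lem}
\begin{proof}
The torsor and the frame extend across $t=0$, $z\ne0$. We obtain a cover, with a global frame, of the complement of the origin in a bidisc. Write its unit and multiplication in the basis given by the frame. The coefficients are holomorphic functions, and they extend over the origin by Hartogs' theorem. Thus the family extends, with central fiber given by $R_{\Psi_0}$, and \ref{L:closed}(ii) applies.
\end{proof}

\section{The structure group of a collision}\label{S:group}

We now show that the frames of any limit can be chosen in a smaller group than $A^\times$. This proves \ref{T:main}(i). From here on, all types have entries in $c$.

\subsection{The group $H$}
Let $H\subset A^\times$ be generated by the images of the cocharacters $z\mapsto z^{\nu_g}$ for $g\in c$. It is a closed connected subgroup, and its Lie algebra $\fh$ is generated by the $\theta_g$ with $g\in c$. It contains each $g=\exp(2\pi i\theta_g)$ in $c$, and hence contains $G$. So $H$ is a torus if and only if $G$ is abelian.

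Give $A$ the Hermitian form for which $G$ is an orthonormal basis. Left and right multiplication by $\theta_g$ are self-adjoint. Thus $\fh$, acting by left multiplication, is stable under taking adjoints, and $H$ is reductive.

Call a frame an \emph{$H$-frame} if it takes values in $H$ over the torsor locus. By \ref{SS:frames} a smooth cover of a curve with monodromies in $c$ has $H$-frames locally, and so does a family of such covers. Any two differ by a holomorphic map to $H$. The $H$-frames are therefore the sections of a principal $H$-bundle, which we denote by $P$.

\subsection{Classes}\label{SS:classes}
Let $\widetilde H$ be the universal covering group of $H$, and put
\[
\tilde g=\exp_{\widetilde H}(2\pi i\theta_g),\qquad \tilde\bg=\tilde g_1\cdots\tilde g_n.
\]
Since $\theta_{hgh^{-1}}=h\theta_gh^{-1}$, the element $\tilde\bg$ is unchanged by braid moves.

A convergent $H$-valued $\Psi\in L_x$ lifts to a multivalued function with values in $\widetilde H$. Continuation around $0$ multiplies the lift on the left by an element $\cl(\Psi)\in\widetilde H$ lying over $x$. This element does not depend on the lift, and depends only on the coset $\Psi H[[z]]$. For $x=1$ it is the class of the loop $\Psi$ in $\pi_1(H)$.

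The same construction applies to an $H$-frame of a smooth cover of a disc. Near a branch point the frame is $(z-u_i)^{\theta_{g_i}}$ times a holomorphic map to $H$, so the lift has monodromy $\tilde g_i$ there. Its monodromy along the boundary is therefore $\tilde\bg$.

\begin{defn}\label{D:Gr}
For a type $\bg$ with product $x$, let
\[
\Gr_\bg=\{\Psi\in L_x\cap H(F):\cl(\Psi)=\tilde\bg\}/H[[z]].
\]
\end{defn}

For any $\Psi_0$ representing a point of $\Gr_\bg$, the map $\gamma\mapsto\Psi_0\gamma$ identifies the neutral component of $H((z))/H[[z]]$ with $\Gr_\bg$. Since $|z^\lambda|\ge\langle\alpha,\lambda\rangle$ for every root $\alpha$ of $H$, a bound on the spread leaves only finitely many $H[[z]]$-orbits in that component. So the points of $\Gr_\bg$ of bounded spread lie in a projective variety.

\begin{prop}\label{P:upper}
Let $\bg\in c^n$ be any type. A $\bg$-limit exists. Every germ of a cover with a smoothing of type $\bg$ is $R_\Psi$ for some $\Psi\in\Gr_\bg$ with $|\Psi|\le n$.
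\end{prop}
\begin{proof}
Take a smooth cover of $\C$ of type $\bg$ and pull it back along $(t,z)\mapsto z/t^{|G|}$ for $t\ne0$. The monodromy around $t=0$ is trivial, so the result extends as a torsor across $t=0$, $z\neq0$. The normalization of $\C^2$ in this cover is a normal surface. It is therefore Cohen--Macaulay and flat over $\C^2$, and its fiber at $t=0$ gives a $\bg$-limit.

Now consider any smoothing of type $\bg$, and choose a frame on a bidisc about the origin. Away from the origin, $H$-frames exist locally. Comparing them with the chosen frame gives a holomorphic map from the punctured bidisc to $A^\times/H$. This quotient is affine because $H$ is reductive, so the map extends by Hartogs' theorem. Lifting it to $A^\times$ near the origin, we obtain an $H$-frame $\Psi_t(z)$ on a smaller bidisc.

Restrict to a circle $|z|=\delta$, on the sheet that gives the type $\bg$. The monodromy of the lift to $\widetilde H$ varies continuously with $t$ in a discrete set, and equals $\tilde\bg$ for small $t\neq0$. Hence $\cl(\Psi_0)=\tilde\bg$.

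Finally, let $u_i(t)$ be the branch points. The eigenvalues of $\ad\theta_g$ exceed $-1$, so $\prod_i(z-u_i(t))\Ad(\Psi_t)$ is holomorphic on $Y_t$ for $t\ne0$. By the maximum principle it is bounded over $|z|\le\delta$, uniformly in $t$. Letting $t\to0$ shows that $z^n\Ad(\Psi_0)$ is bounded.
\end{proof}

Together with \ref{L:closed}(i), this proves \ref{T:main}(i).

\subsection{Central elements}\label{SS:central}
For a union of conjugacy classes $c'\subset c$, put
\[
\bb(c')=\prod_{g\in c'}\beta_g,\qquad\zeta(c')=\sum_{g\in c'}\nu_g,
\]
and abbreviate $\bb=\bb(c)$ and $\zeta=\zeta(c)$. The type $\bb(c')$ is invariant by \ref{L:blocks}. The element $\zeta(c')\in\fh$ is central in $A$ and has rational eigenvalues. So $z^{M\zeta(c')}$ is a central cocharacter of $H$ for sufficiently divisible $M$.

The lift of $\beta_g$ to $\widetilde H$ is the class of the loop $z^{\nu_g}$. Hence the class of $z^{M\zeta(c')}$ and the lift of $\bb(c')^M$ pair equally with every character of $H$, and they differ by a torsion element of $\pi_1(H)$. For sufficiently divisible $M$ they are equal.

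\section{Moving the branch points}\label{S:moving}

The goal of this section is \ref{P:jets}. It provides a smooth cover whose frame at an unramified point can be varied freely, to a prescribed order, by moving the branch points.

\subsection{The bundle of variations}\label{SS:T}
Let $Y$ be a smooth cover of $\PP^1$ with branch points $u_1,\dots,u_n\in\C$ and generating type $\bg$ of product $1$. The sections of $\ad P$ are the equivariant $\fh$-valued functions $\xi$ on $Y$, for the conjugation action, such that $\Ad(\Psi)^{-1}\xi$ is holomorphic for local $H$-frames $\Psi$. Near a branch point $u$ with monodromy $g$, a basis is given by the functions $(z-u)^a\xi$, where $\xi$ runs over an eigenbasis of $\ad\theta_g$ on $\fh$ and $a\in(-1,1)$ is the eigenvalue. We take $\theta_g$ to be one of the basis vectors.

Define $\mls T\supset\ad P$ by replacing the basis vector $\theta_g$ with $\theta_g/(z-u)$ at each branch point. There is an exact sequence
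\begin{equation}\label{E:T}
0\to\ad P\to\mls T\to\bigoplus_{i=1}^n\C_{u_i}\to0.
\end{equation}
Moving the branch points gives a family $Y_u$ over a polydisc $U\subset\C^n$, and $P$ and $\mls T$ extend to $U\times\PP^1$. If $\Psi_u$ is a local $H$-frame of this family, its variation $\dot\Psi\Psi^{-1}$ in a direction $\dot u$ is a local section of $\mls T$. Modulo $\ad P$ it equals $-\dot u_i\theta_{g_i}/(z-u_i)$ near $u_i$. The differences of these local sections form the Kodaira--Spencer cocycle of $P$. So the Kodaira--Spencer map $\C^n\to H^1(\ad P)$ is, up to sign, the boundary map of \eqref{E:T}.

For a $G$-stable subspace $\fk\subset\fh$, let $\mls T_\fk\subset\mls T$ be the subbundle of $\fk$-valued sections.

\begin{lem}\label{L:degree}
If $\fk\ne\fh$, then $\deg(\mls T/\mls T_\fk)\ge N(\bg)/|G|$.
\end{lem}
\begin{proof}
For a representation $W$ let $E_W$ be the sheaf of equivariant holomorphic maps $Y\to W$. By \ref{SS:frames}, differentiation is a logarithmic connection on $E_W$ whose residues are the operators by which the $\theta_{g_i}$ act on $W$. Hence $\deg E_W=-\sum_i\age_{g_i}(W)$.

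Fix $g\in c$. Let $\fh^-$ be the sum of the negative eigenspaces of $\ad\theta_g$ on $\fh$, and let $p$ be the orthogonal projection onto it. The operator $\Lambda=\ad\theta_g+p$ has eigenvalues in $[0,1)$ and satisfies $\exp(2\pi i\Lambda)=\Ad g$. It is therefore the residue of $E_\fh$ at a point with monodromy $g$, and it is a polynomial in $\Ad g$.

Comparing local bases gives $E_\fh\subset\mls T\subset E_\fh(\sum u_i)$. At a point with monodromy $g$, leading coefficients identify $E_\fh(\sum u_i)/E_\fh$ with $\fh$, and $\mls T/E_\fh$ with $\fh^-\oplus\C\theta_g$. The quotient $\mls T/\mls T_\fk$ is the image of $\mls T$ in $E_{\fh/\fk}(\sum u_i)$. Its degree is thus $\sum_ie(g_i)$, where
\[
e(g)=\dim\bigl(\text{image of }\fh^-\oplus\C\theta_g\text{ in }\fh/\fk\bigr)-\age_g(\fh/\fk).
\]
This is a class function with values in $\frac1{|G|}\Z$. It suffices to show that $e\ge0$ on $c$ and that $e$ does not vanish identically there.

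Let $q$ be the orthogonal projection of $\fh$ onto $\fk^\perp$. It commutes with $G$, so $\tr(q\ad\theta_g)$ is a class function of $g$. The sum of the $\theta_g$ over a conjugacy class is central in $A$, so this function is zero. Therefore
\[
\age_g(\fh/\fk)=\tr(q\Lambda)=\tr(qp).
\]
The images of $\fh^-$ and $\C\theta_g$ in $\fh/\fk$ are independent, since $g$ fixes the second and has no nonzero fixed vector in the first. It follows that
\[
e(g)=\bigl(\operatorname{rank}(pqp)-\tr(pqp)\bigr)+\begin{cases}0&\text{if }\theta_g\in\fk,\\1&\text{otherwise.}\end{cases}
\]
As $0\le pqp\le1$, we get $e(g)\ge0$.

Suppose $e(g)=0$. Then $\theta_g\in\fk$ and $pqp$ is idempotent. The squared Hilbert--Schmidt norm of $(1-p)qp$ is $\tr(pqp-(pqp)^2)=0$, so $p$ commutes with $q$. Hence $\ad\theta_g=\Lambda-p$ preserves $\fk$. If this holds for all $g\in c$, then $\fk$ contains the Lie algebra generated by the $\theta_g$, contrary to $\fk\ne\fh$.
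\end{proof}

\begin{prop}\label{P:ample}
If $N(\bg)\ge|G|^3$, then $\mls T$ is ample for all $u$ in a nonempty open subset of $U$.
\end{prop}
\begin{proof}
Replace $U$ by a smaller polydisc on which the splitting type of $\mls T$ is constant. Let $a$ be the least degree of a summand, and let $b$ be the least integer greater than $a$ that is not the degree of a summand. Then $b-a\le\dim\fh\le|G|$. The summands of degree greater than $b$ form a subbundle $\mls K\subset\mls T$ on $U\times\PP^1$, possibly zero. The quotient $\mls Q$ is nonzero, with summands of degree less than $b$. On each fiber we therefore have $\operatorname{Hom}(\mls K,\mls Q(1))=\operatorname{Hom}(\mls K,\mls Q)=0$.

Regard sections of $\mls T$ as multivalued functions of $(u,z)$, and let $D_i$ be the divisor $z=u_i$. The local bases in \ref{SS:T} show that $\partial/\partial u_i$ maps $\mls T$ to $\mls T(D_i)$, and that $\partial/\partial z+\sum_i\partial/\partial u_i$ maps $\mls T$ to itself. The induced maps $\mls K\to\mls Q(D_i)$ and $\mls K\to\mls Q$ are $\mls O$-linear, and so they vanish. Thus $\mls K$ is stable under all partial derivatives away from the $D_i$. Since the monodromy group is $G$, this means that $\mls K=\mls T_\fk$ for a $G$-stable subspace $\fk\ne\fh$.

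By \ref{L:degree} the slope of $\mls Q$ is at least $N(\bg)/|G|^2\ge|G|$. It is also less than $b\le a+|G|$. Hence $a>0$.
\end{proof}

\begin{cor}\label{C:balanced}
For all sufficiently divisible $M$ there is a smooth cover $Y$ of $\PP^1$ of type $\bb^M$, unramified at $0$ and $\infty$, for which $\mls T$ is ample and which has an $H$-frame $\Psi$ over $\C$ satisfying
\[
\Psi(z)=(1+O(1/z))z^{M\zeta}
\]
on a sheet near $\infty$.
\end{cor}
\begin{proof}
Take $M\ge|G|^3$ as in \ref{SS:central}. By \ref{P:ample} there is a polydisc $U$ of covers of type $\bb^M$, unramified at $0$ and $\infty$, with $\mls T$ ample. Then $H^1(\mls T)=0$, so the Kodaira--Spencer map of $P$ is surjective and the family of bundles $P$ over $U$ is versal.

Let $P_0$ be the $H$-bundle with clutching function $z^{M\zeta}$. By \ref{SS:classes} and \ref{SS:central} it has the same topological type as $P$. The stack of $H$-bundles on $\PP^1$ of a given topological type is smooth and connected \cite{DS}, hence irreducible. Since $\ad P_0$ is trivial, $P_0$ is rigid, so it is a dense open point of this stack. Thus $P\simeq P_0$ for some $u\in U$. For this $u$ there is an $H$-frame $\Psi$ over $\C$ such that $\Psi z^{-M\zeta}$ is a frame at $\infty$. Right multiplication by a constant gives the stated normalization.
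\end{proof}

\begin{prop}\label{P:jets}
Fix $r\ge1$. For all sufficiently divisible $M$ there is a family $Y_u$ of smooth covers of $\PP^1$ of type $\bb^M$, unramified at $0$ and $\infty$ and parametrized by a polydisc with center $u^0$, with the following properties.
\begin{enumerate}
\item[(i)] There are $H$-frames $\Psi_u$ over $\C$, holomorphic in $u$, which equal $(1+O(1/z))z^{M\zeta}$ on a sheet near $\infty$.
\item[(ii)] On a sheet near $0$, the map $u\mapsto(\Psi_u\bmod z^r)\in H(\C[z]/z^r)$ is a submersion at $u^0$, and its value at $u^0$ is a constant $h_0\in H$.
\end{enumerate}
\end{prop}
\begin{proof}
Take the cover in \ref{C:balanced} for the exponent $M/r$, and let $Y_{u^0}$ be its pullback along $z\mapsto z^r$. This is a smooth cover. A ray from $0$ to $\infty$ that misses the branch points lifts to $r$ rays, and over each of the sectors between them the cover has the invariant type $\bb^{M/r}$. So $Y_{u^0}$ has type $\bb^M$. The pulled back frame has the required form at $\infty$ and is constant modulo $z^r$. The bundle $\mls T$ is the pullback of an ample bundle, so its summands have degree at least $r$.

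Now move all $n$ branch points of $Y_{u^0}$ independently. The bundle $P$ is rigid, so the normalized frame extends holomorphically to nearby $u$. This gives (i).

At $u^0$, the variation $\dot u\mapsto\dot\Psi\Psi^{-1}$ is a map $\C^n\to H^0(\mls T(-\infty))$. Its composition with the map $H^0(\mls T(-\infty))\to\C^n$ from \eqref{E:T} is $-1$. The latter map is injective because $\ad P$ is trivial. So the variation map is bijective. The differential in (ii) is the composition of this bijection with restriction to the divisor $r\cdot0$. The restriction is surjective because the summands of $\mls T(-\infty-r\cdot0)$ have degree at least $-1$.
\end{proof}

\section{Filling out the Grassmannian}\label{S:proof}

In this section we prove \ref{T:main}(ii). We first show that limits can be multiplied, and then construct enough limits to generate the loop group.

For an invariant type $\bg'$, put
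\[
\Sigma(\bg')=\{\Phi\in H((z)):k\Phi\text{ is a $\bg'$-limit for all }k\in H[[z]]\}.
\]
This is a union of double cosets of $H[[z]]$. By \ref{L:closed}(i) its image in the affine Grassmannian is Zariski closed.

\begin{lem}\label{L:product}
Let $\Psi\in L_x\cap H(F)$ be a $\bg$-limit, let $\bg'$ be invariant, and let $\Phi\in\Sigma(\bg')$. Then $\Psi\Phi$ is a $\bg\bg'$-limit. In particular $\Sigma(\bg)\Sigma(\bg')\subset\Sigma(\bg\bg')$ if $\bg$ is also invariant.
\end{lem}
\begin{proof}
Replacing $\Psi$ and $\Phi$ by sufficiently close $z$-adic approximations changes none of the cosets involved, so we may assume that they converge. For small $t\neq0$, consider the equivariant function
\[
\Psi_t(z)=\Psi(z)\Phi(z-t)
\]
on the torsor with monodromy $x$. Near $z=0$ its coefficients span $R_\Psi$. Near $z=t$ it has the form $k\Phi$ in the coordinate $z-t$, with $k\in H[[z-t]]$. Elsewhere in a fixed small disc it is holomorphic and invertible. Hence its coefficients span a sheaf of rings, and define a family of covers $Y_t$. By \ref{SS:patching} each $Y_t$ has a smoothing of type $\bg\bg'$. Now apply \ref{L:collision}.
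\end{proof}

\begin{lem}\label{L:seed1}
Let $c'\subset c$ be a conjugacy class. For all sufficiently divisible $M$ we have $z^{M\zeta(c')}\in\Sigma(\bb(c')^M)$.
\end{lem}
\begin{proof}
Apply \ref{C:balanced} to the subgroup generated by $c'$, with $c'$ in place of $c$, and induce the cover to $G$. We obtain a smooth cover of $\C$ of type $\bb(c')^M$, with a frame $\Psi$ equal to $(1+O(1/z))z^{M\zeta(c')}$ near $\infty$. Its pullback along $z\mapsto z/t$ has the frame
\[
\Psi(z/t)\,t^{M\zeta(c')}=(1+O(t/z))z^{M\zeta(c')}.
\]
By \ref{L:collision}, $z^{M\zeta(c')}$ is a $\bb(c')^M$-limit. Since it is central, its coset is fixed by $H[[z]]$.
\end{proof}

\begin{prop}\label{P:seed2}
Let $g\in c$. For all sufficiently divisible $M$ we have $z^{M\zeta+\nu_g}\in\Sigma(\bb^M\beta_g)$.
\end{prop}
\begin{proof}
The type $\bb^M\beta_g$ is invariant by \ref{L:blocks}(i). Take the family of \ref{P:jets} with $r=r_g$, and choose a holomorphic section of its jet map near $h_0$. Let $k\in H[[z]]$ be convergent, with $k(0)$ in the domain of this section. For small $t$ the section gives points $u(t)$, holomorphic in $t$, such that
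\[
\Psi_{u(t)}(w)\equiv k(tw)\pmod{w^r}
\]
on the chosen sheet near $w=0$.

For $t\ne0$, pull back $Y_{u(t)}$ along $z\mapsto z/t$, and restrict to a fixed disc on which $k$ converges. On this smooth cover consider the equivariant function
\[
\Phi_t(z)=\Psi_{u(t)}(z/t)\,t^{M\zeta}\,k(z)^{-1}z^{\nu_g}.
\]
It is a frame away from $z=0$. On the chosen sheet near $z=0$ it equals $(1+O(z^r))z^{\nu_g}t^{M\zeta}$. This lies in $z^{\nu_g}A^\times[[z]]$, because the eigenvalues of $\ad\nu_g$ have absolute value less than $r$. Thus $\Phi_t$ is a frame for the cover $Y'_t$ obtained by replacing the unramified germ at $0$ with $R_{z^{\nu_g}}$. By \ref{E:abelian} and \ref{SS:patching}, $Y'_t$ has a smoothing of type $\bb^M\beta_g$.

The branch points of $Y'_t$ are $O(t)$. On the sheet coming from $\infty$ we have
\[
\Phi_t(z)=(1+O(t/z))\,z^{M\zeta}k(z)^{-1}z^{\nu_g}.
\]
By \ref{L:collision}, $k^{-1}z^{M\zeta+\nu_g}$ is a $\bb^M\beta_g$-limit.

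The coset of this element depends only on $k$ modulo $z^r$. The elements $k$ treated above fill a nonempty open subset of the connected group $H(\C[z]/z^r)$, and such a subset is Zariski dense. By \ref{L:closed}(i) the conclusion holds for all $k\in H[[z]]$.
\end{proof}

Fix $M$ so that \ref{SS:central}, \ref{L:seed1} and \ref{P:seed2} hold for all classes in $c$ and all $g\in c$.

\begin{prop}\label{P:ball}
There is a positive multiple $L$ of $M$ with the following property. If $m\ge1$ is an integer, and $\gamma\in H((z))$ has trivial class in $\pi_1(H)$ and $|\gamma|\le m$, then $z^{mL\zeta}\gamma\in\Sigma(\bb^{mL})$.
\end{prop}
\begin{proof}
Choose a maximal torus and a Borel subgroup of $H$, and let $\nu_g^+$ be the dominant conjugate of $\nu_g$. Conjugation does not change the component in the center of $\fh$, so
\[
\sum_{g\in c}\nu_g^+=\zeta+\mu
\]
with $\mu$ a dominant rational cocharacter of the derived group. The $\nu_g$ generate $\fh$, so $\mu$ has a nonzero component in each simple factor. Therefore $\mu$ is a combination of the simple coroots with all coefficients positive.

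If $\lambda$ is a dominant element of the coroot lattice, its coefficients in the simple coroots are at most a constant times $|z^\lambda|$. We can thus choose a positive multiple $\ell$ of $M$ such that $\ell\mu$ lies in the coroot lattice, and $m\ell\mu-\lambda$ is a sum of positive coroots whenever $|z^\lambda|\le m$.

Put $M'=|c|M+1$ and $L=\ell M'$. By \ref{P:seed2} we have $z^{M\zeta+\nu_g^+}\in\Sigma(\bb^M\beta_g)$. Multiplying over $g\in c$ by means of \ref{L:product} gives $z^{M'\zeta+\mu}\in\Sigma(\bb^{M'})$. Taking the $m\ell$th power gives
\[
z^{mL\zeta+m\ell\mu}\in\Sigma(\bb^{mL}).
\]
The loop $\gamma$ lies in $H[[z]]z^\lambda H[[z]]$ for a dominant $\lambda$ in the coroot lattice, and $|z^\lambda|=|\gamma|\le m$. By the closure relations recalled in \ref{SS:conventions}, $z^{mL\zeta}\gamma$ lies in the closure of the orbit of $z^{mL\zeta+m\ell\mu}$. It therefore lies in $\Sigma(\bb^{mL})$.
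\end{proof}

\begin{proof}[Proof of \ref{T:main}(ii)]
Let $c_j$ be the conjugacy classes in $c$. By \ref{L:blocks}(ii) we can split off factors $\beta_g$ from $\bg$ until a generating type remains that has at most $|G|^2$ entries in each class. By \ref{L:blocks}(i) each factor may be replaced by any conjugate. We may thus collect the factors into copies of the $\bb(c_j)^M$, with fewer than $M|c_j|$ left over in class $c_j$. This gives
\[
\bg=\bg_0\bg',\qquad\bg'=\prod_j\bb(c_j)^{a_j},
\]
where $\bg_0$ generates $G$ and has length at most $n_0=|G|^3+M|G|^2$. Each $a_j$ is a multiple of $M$, and
\[
a_j\ge(N(\bg)-n_0)/|G|^2.
\]

By \ref{P:upper} there is a $\bg_0$-limit $\Psi_0\in\Gr_{\bg_0}$ with $|\Psi_0|\le n_0$. Put $\eta=\sum_ja_j\zeta(c_j)$. By \ref{SS:central} the class of $z^\eta$ is the lift of $\bg'$. So $\Psi_0z^\eta$ is a point of $\Gr_\bg$ of spread at most $n_0$.

Any $\Psi\in\Gr_\bg$ can be written as $\Psi_0z^\eta\gamma$, where $\gamma\in H((z))$ has trivial class and $|\gamma|\le m:=\lceil n_0+|\Psi|\rceil$. Let $K=n_0+|G|^2L(n_0+1)$. If $N(\bg)\ge K(1+|\Psi|)$, then $a_j\ge mL$ for all $j$. By \ref{P:ball}, \ref{L:seed1} and \ref{L:product},
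\[
z^\eta\gamma=z^{mL\zeta}\gamma\cdot\prod_jz^{(a_j-mL)\zeta(c_j)}\in\Sigma(\bg').
\]
One more application of \ref{L:product} shows that $\Psi$ is a $\bg$-limit. There are finitely many choices of $c$, so $K$ can be taken to depend only on $G$.
\end{proof}

\section{Applications}\label{S:applications}

We now deduce \ref{C:nogo}, \ref{T:numerical} and \ref{T:curves}. The last two use the formula
\begin{equation}\tag{$\dagger$}
\ord_z\det(\Psi|_V)=\sum_i\age_{g_i}(V)\qquad\text{for }\Psi\in\Gr_\bg.
\end{equation}
It follows by applying the homomorphism $\log\det_V:\widetilde H\to\C$ to the equality $\cl(\Psi)=\tilde\bg$.

\subsection{Extending collisions}
Let $Y_t$ be a smoothing of type $\bg$ of a germ of a cover. We call the family of maps $[Y_t/G]\to BG$, for $t\ne0$, a \emph{collision of type $\bg$}. An \emph{extension} of it is given, after a base change $t\mapsto t^k$, by a separated Deligne--Mumford stack $\mls C$ and a map $\mls C\to BG$ that restricts to the given one for $t\neq0$. We require that $\mls C$ be flat over the $t$-disc, that its coarse space be the bidisc, and that its central fiber $\mls C_0$ be reduced. The orbicurves of \cite[\S7]{OW1} are reduced, so the last condition holds for them.

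\begin{prop}\label{P:nogo}
Suppose $G$ is not abelian. There is an $\epsilon>0$ such that, for every generating type $\bg$ with $N(\bg)$ large, $\dim\Lim(\bg)\ge\epsilon N(\bg)$. If an extension is chosen for each collision of such a type, then the germs of the central fibers $\mls C_0$ fall into uncountably many isomorphism classes over the $z$-disc.
\end{prop}
\begin{proof}
Since $H$ is not a torus, it has a dominant coroot $\lambda$. Choose $\Psi_1\in\Gr_\bg$ with $|\Psi_1|\le K$. The translate by $\Psi_1$ of the orbit of $z^{m\lambda}$ has dimension at least $2m$, and its points have spread at most $K+m|z^\lambda|$. The bound on the dimension now follows from \ref{T:main}(ii). By \ref{SS:germs}, uncountably many nonisomorphic covers $Y_0$ then have a smoothing of type $\bg$.

Given an extension, let $Y'$ be the coarse space of the $G$-torsor on $\mls C$. Formation of coarse spaces commutes with base change in characteristic zero. So $Y'$ is flat over the $t$-disc, with reduced central fiber and smooth general fiber, and it is therefore normal. The base change of the family $Y_t$ is normal for the same reason. Both are finite over the bidisc, and they agree for $t\ne0$, so they are isomorphic. Hence $Y_0$ is the coarse space of a $G$-torsor on $\mls C_0$. The torsors on the germ of $\mls C_0$ come from homomorphisms from its stabilizer to $G$. Each germ therefore accounts for only finitely many $Y_0$.
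\end{proof}

\subsection{The numerical criterion}
Until the end of the proof of \ref{T:numerical} we take $c=G\setminus\{1\}$. We first compute the derived group of $H$.

\begin{lem}\label{L:full}
If $(*)$ holds, then $H$ contains $\prod_V\mathrm{SL}(V)$, the product over the irreducible representations of $G$.
\end{lem}
\begin{proof}
We show that $g-g^{-1}\in\fh$, by induction on the order $r$ of $g$. This is trivial for $r\le2$. Fourier inversion on $\langle g\rangle$ gives
\[
\theta_g-\theta_{g^{-1}}=\frac ir\sum_{j=1}^{r-1}\cot(\pi j/r)\,g^j.
\]
By induction the terms with $j$ not prime to $r$ sum to an element of $\fh$. Applying this to the generators of $\langle g\rangle$, we find that $\fh$ contains $\sum_{j\in(\Z/r)^\times}\cot(\pi j/r)g^{aj}$ for every $a\in(\Z/r)^\times$. Multiply by $\psi(a)$, for an odd Dirichlet character $\psi$ modulo $r$, and sum over $a$. The result is $\sum_k\psi(k)g^k$ multiplied by
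\[
\sum_j\overline\psi(j)\cot(\pi j/r)=\frac{2r}{\pi}L(1,\overline\psi),
\]
which is nonzero by Dirichlet's theorem. Since $g-g^{-1}$ is a linear combination of the elements $\sum_k\psi(k)g^k$ with $\psi$ odd, it lies in $\fh$.

Let $\iota$ be the linear anti-involution $g\mapsto g^{-1}$ of $A$. We have shown that $\fh$ contains its $(-1)$-eigenspace, which is the Lie algebra studied in \cite{CT}. Let $V$ be irreducible of dimension greater than one. Let $A_V$ be the factor $\End(V)$ of $A$ if $V$ is self-dual, and $\End(V)\times\End(V^*)$ otherwise. The $(-1)$-eigenspace $\mathfrak p$ of $\iota$ on $A_V$ is $\mathfrak{so}(V)$ or $\mathfrak{sp}(V)$ in the first case, and $\mathfrak{gl}(V)$ in the second. Let $\mathfrak m$ be the space of $\iota$-fixed elements in $[A_V,A_V]$. It remains to show that $\mathfrak m\subset\fh$.

The projector onto $g$-invariants is $e_g=1-\theta_g-\theta_{g^{-1}}$, and it is fixed by $\iota$. By $(*)$ we can choose $g$ so that $e_g$ has a nonzero component in $\mathfrak m$. The space $[\mathfrak p,e_g]$ lies in the $\mathfrak p$-module $\fh\cap\mathfrak m$. Unless $\mathfrak p=\mathfrak{so}_2$, the module $\mathfrak m$ is irreducible and nontrivial, so $\mathfrak m\subset\fh$. If $\mathfrak p=\mathfrak{so}_2$, then $\mathfrak m$ is the sum of two lines of nilpotent matrices with opposite nonzero weights. A nonscalar projector has nonzero components in both, and again $\mathfrak m\subset\fh$.
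\end{proof}

\begin{proof}[Proof of \ref{T:numerical}]
Part (i) follows from \ref{P:upper} and $(\dagger)$.

For (ii), let $\Psi\in L_x$ and take $K'\ge\max(K,3|G|^2)$. We first find a generating tuple $\bg$ with product $x$ and with $n_j$ entries in the $j$th class. Begin with a tuple that has these multiplicities, starts with all the nontrivial elements of $G$, and ends with $|G|$ rounds, each consisting of the pairs $(g,g^{-1})$ for all $g\ne1$. For a one-dimensional representation $\chi$ we have $\chi(x)=\exp(2\pi i\,d_R(\chi))$. So the product of this tuple agrees with $x$ modulo $[G,G]$. Every element of $[G,G]$ is a product of at most $|G|$ commutators. We can therefore correct the product by replacing one pair $(g,g^{-1})$ in each round by a pair $(hgh^{-1},g^{-1})$.

Choose $\Psi_1\in\Gr_\bg$. By $(\dagger)$, the determinant of $\Psi_1^{-1}\Psi\in A^\times((z))$ on each irreducible representation is a unit of $\C[[z]]$. After multiplying $\Psi$ on the right by an element of $A^\times[[z]]$, we may assume that $\Psi_1^{-1}\Psi$ is a loop in $\prod_V\mathrm{SL}(V)$. By \ref{L:full} it is a loop in $H$, and its class is trivial because $\prod_V\mathrm{SL}(V)$ is simply connected. Hence $\Psi\in\Gr_\bg$, and \ref{T:main}(ii) applies.

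For (iii), note that multiplying $\Psi$ by $z^{a\zeta}$ leaves the spread unchanged and adds $a\sum_{g\ne1}r_g\age_g$ to $d_R$. Necessity follows from (i). Sufficiency follows from the proof of (ii), which did not use that $R_\Psi$ is a ring.
\end{proof}

\subsection{Proof of \ref{T:curves}}
Let $G$ be the symmetric group $S_d$ and let $c$ be the set of transpositions. Write the permutation representation as $W=\C\oplus V$, and give it the coordinatewise product. In this proof, constants depend only on $d$.

For a transposition $\tau$ we have $\theta_\tau=(1-\tau)/4$. These elements act by zero on the trivial summand of $W$. On $V$ they give $\binom d2$ independent symmetric operators, so they span all symmetric operators and generate $\mathfrak{gl}(V)$. Since $H$ is reductive, $\mathfrak{sl}(V)$ is a direct factor of $\fh$. Hence there is a homomorphism $s:\mathrm{SL}(V)\to H$ with $s(k)|_V=k$. Define the spread of an element of $\mathrm{GL}(V)(F)$ through its action on $\End(V)$. The Cartan decomposition shows that $|s(\gamma)|$ is at most a constant times $|\gamma|$ for $\gamma\in\mathrm{SL}(V)((z))$.

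Let $x\in S_d$ be the monodromy of $O$, so that
\[
O[1/z]=\{f\in W\otimes F:\sigma f=xf\},\qquad\widetilde O=z^{\theta_x}W[[z]].
\]
Splitting off the trace gives $O=\C[[z]]\oplus\Phi V[[z]]$ with $\Phi=z^{\theta_x}\gamma_0$, where $\gamma_0\in\mathrm{GL}(V)((z))$ has elementary divisors $z^{a_1},\dots,z^{a_{d-1}}$. Let $l$ be the least number of transpositions with product $x$. Then $\age_x(V)=l/2$, and so
\[
\ord_z\det\Phi=\frac n2\quad\text{with}\quad n=l+2\sum_ia_i,\qquad|\Phi|\le1+a_{d-1}-a_1.
\]
We may assume $a_1\ge1$. Appending $\sum a_i\ge d-1$ pairs $(\tau,\tau)$ to a minimal factorization of $x$, we obtain a tuple $\bg$ of $n$ transpositions that generates $S_d$ and has product $x$.

Choose $\Psi_1\in\Gr_\bg$ with $|\Psi_1|\le K$. By $(\dagger)$ the determinant of $\gamma=(\Psi_1|_V)^{-1}\Phi$ is a unit. After changing the basis $\Phi$ we may assume $\gamma\in\mathrm{SL}(V)((z))$. Then $\Psi=\Psi_1s(\gamma)$ lies in $\Gr_\bg$ and satisfies $\Psi W[[z]]=O$, and its spread is at most a constant times $1+a_{d-1}-a_1$. Since $N(\bg)=n\ge a_1$, Theorem \ref{T:main}(ii) shows that $\Psi$ is a $\bg$-limit provided $K_d$ is large enough.

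Let $Y_t$ be a smoothing of $R_\Psi$. The quotients $Y_t/S_{d-1}$ form a flat family of curves that are smooth for $t\ne0$. The functions on $Y_0/S_{d-1}$ are the equivariant maps $Y_0\to W$, so its completed ring is $\Psi W[[z]]=O$. Thus $O$ is smoothable.

The ring $\C[[z]]+z^aO$ has invariants $a_1+a,\dots,a_{d-1}+a$, which gives the last assertion of the theorem. \qed

\end{document}
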